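# Uniqueness and spread of the exact quantum soliton in singularity free gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of a self-gravitating meso-scopic system in ghost free infinite derivative gravity (IDG), which has so far been described by a Gaussian trial function. We prove that, for every mass and every scale of non-locality, there is exactly one nodeless soliton, and that it is non-degenerate and stable. The proof covers every attractive, asymptotically Newtonian force $F\le C/r^2$ for which $r^3F(r)$ is non-decreasing, and the exponent 3 is optimal. We then show that the IDG soliton is wider than the Newtonian one in a pointwise sense, and that its spread determines the scale of non-locality uniquely. Finally, we enclose the spread between two explicit bounds. They merge in the non-local regime, where they exceed the earlier estimate by a factor $2^{1/4}$.

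## 1. Introduction and motivations

General relativity describes gravity accurately at large distances, but it predicts singularities, and laboratory tests of the inverse-square law stop at a few tens of microns [1]. There is therefore room for modifications at short distances. Ghost free infinite derivative gravity (IDG) [2] replaces the Newtonian kernel $1/r$ by

$$V_{IDG}(r)=\frac{{\rm Erf}(r/\ell)}{r},\qquad \ell=\frac{2}{M_s},\tag{1}$$

where $M_s$ is the scale of non-locality. In natural units, a system of mass $m$ that feels its own gravitational field obeys

$$i\partial_t\psi=-\frac{1}{2m}\nabla^2\psi-Gm^2\,(V*|\psi|^2)\,\psi,\qquad \int|\psi|^2d^3x=1 .\tag{2}$$

For $V=1/r$, Diósi [3] observed that the ground state is a soliton of size $\sim1/Gm^3$. Buoninfante, Lambiase and Mazumdar [4] derived Eq. (2) for IDG, both semi-classically and as a mean-field equation (see also [5]). Minimising over Gaussians of width $\sigma$, they found $\sigma_{f(R)}\le\sigma_N\le\sigma_{IDG}$ for $f(R)$, Newtonian and infinite derivative gravity, with $\sigma_{IDG}^4\simeq3\sqrt\pi/(Gm^3M_s^3)$ for $\sigma\ll\ell$. A trial function, however, only bounds the energy. It does not bound the width of the true soliton, nor does it tell us whether there is only one.

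For $V=1/r$, Lieb [6] proved that the ground state is unique. Non-degeneracy was shown in [7], and uniqueness among all positive solutions in [8]. These results have recently been extended to power-law kernels [9], and the purely screened Yukawa kernel is studied in [10].

Less is known for long-range kernels which contain a length scale, since scale invariance is lost and there is in general no local Poisson equation. Ground states exist [11], in particular in fourth-order gravity [12]. For classes of regular kernels a harmonic approximation holds at strong coupling [13, 14], but Ref. [14] notes that uniqueness is not known there and has to assume it. We know of no earlier proof of uniqueness at all couplings for the kernel (1), nor of a comparison between the widths of exact solitons.

The aim of this paper is to answer these questions. We define the spread of a centred soliton by

$$\sigma^2=\frac23\int|x|^2\psi^2\,d^3x,\tag{3}$$

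which for a Gaussian is the width used in [4]. We will prove three results.

1. **Uniqueness.** Let the force $F=-V'$ be attractive, Newtonian at infinity and no more singular than $1/r^2$. If $r^3F(r)$ is non-decreasing, then for every $m$ there is exactly one positive normalised stationary state, up to translations. It is the ground state, and it is non-degenerate and orbitally stable. This covers IDG, $f(R)$ gravity and the whole attractive range of fourth-order gravity. The statement is false for every exponent larger than 3.

2. **Ordering.** The ratios $\psi_{IDG}/\psi_N$ and $\psi_N/\psi_{f(R)}$ of the exact solitons increase strictly with $r$, and
$$\tfrac34\sigma_N<\sigma_{f(R)}<\sigma_N<\sigma_{IDG}.\tag{4}$$
Moreover, $\sigma_{IDG}$ decreases strictly with $m$ and with $M_s$.

3. **Size.** For all $m$ and $M_s$,
$$\frac{3\sqrt\pi}{4Gm^3}\left(\ell^2+\sigma_{IDG}^2\right)^{3/2}<\sigma_{IDG}^4<\frac{3\sqrt\pi}{4Gm^3}\left(\ell^2+5\sigma_{IDG}^2\right)^{3/2}.\tag{5}$$

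Several of our tools come from the theory of non-linear diffusion. Calvez, Carrillo and Hoffmann [15] used a radial transport map and Jensen's inequality to show that stationary states of power-law Keller–Segel models are minimisers. Ref. [16] treats general kernels in such models by a different interpolation. The Lagrangian form of the kinetic energy is familiar from quantum drift-diffusion [17], and Kim and Yao [18] compared enclosed masses for mollified Newtonian kernels. The main new steps here are the energy inequality (16) and the comparison principle (21).

## 2. Dynamics of a self-gravitating system beyond Newtonian gravity

We first specify the potentials, and then collect the properties of Eq. (2) that follow from standard methods. The Hardy, Sobolev and Hardy–Littlewood–Sobolev (HLS) inequalities are used in their usual forms [19].

### 2.1 Gravitational potentials

Throughout, $V\in C^2(0,\infty)$ vanishes at infinity and

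$$0<r^2F(r)\le C,\qquad \lim_{r\to\infty}r^2F(r)=1 .\tag{6}$$

Hence $C^{-1}(1+r)^{-1}\le V\le C/r$, where $C$ denotes constants that may change from line to line. For uniqueness we also require that

$$r^3F(r)\ \text{ is non-decreasing}.\tag{7}$$

This is the classical stability criterion for circular orbits, including the marginal case.

Let $N[f](r)$ be the integral of $f$ over the centred ball $B_r$. We call $V$ *smeared Newtonian* if $V=\eta*|x|^{-1}$, where $\eta$ is the delta function or a continuous, radial, non-increasing probability density. Then $r^2F=N[\eta]$ by Newton's theorem, so that (6) and (7) hold. IDG corresponds to $\eta=\gamma_{\ell^2}$, where $\gamma_\tau=(\pi\tau)^{-3/2}e^{-r^2/\tau}$.

In fourth-order gravity [20] we have

$$V=\frac{1-\frac43e^{-m_2r}+\frac13e^{-m_0r}}{r},\qquad (r^3F)'=\frac43\chi(m_2r)-\frac13\chi(m_0r),\tag{8}$$

with $\chi(x)=1-(1+x-x^2)e^{-x}$. Since $\chi'=x(3-x)e^{-x}$, the function $\chi$ rises from 0 to $1+5e^{-3}$ at $x=3$ and then falls to 1. The quotient $\chi/x^2$ is strictly decreasing. This is clear for $x\ge3$, and for $x\le3$ it follows from $\chi/x^2=\int_0^1y(3-xy)e^{-xy}dy$.

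These two facts give $\chi(kx)<4\chi(x)$ for $0<k\le1$ and for $1<k\le2$, respectively. Thus (6) and (7) hold for $0<m_0\le2m_2$, while for $m_0>2m_2$ the force is repulsive near the origin. The $f(R)$ potential is the case $m_2=\infty$, for which $(r^3F)'=\frac43-\frac13\chi>0$ and $1<r^2F<\frac43$.

### 2.2 Energy and stationary states

Set $g=Gm^3$ and $\rho=|\psi|^2$. The conserved energy of Eq. (2) is $\mathcal E/2m$, where

$$\mathcal E=K-gI,\qquad K=\int|\nabla\psi|^2,\qquad I=\iint V(|x-y|)\rho(x)\rho(y).\tag{9}$$

Note that Ref. [4] minimises the expectation value of the non-linear Hamiltonian, $(K-2gI)/2m$. This counts every pair twice, which amounts to replacing $G$ by $2G$.

A *ground state* is a minimiser of $\mathcal E$ among normalised functions in $H^1(\mathbb R^3)$. A *soliton* is a positive normalised $H^1$ solution, for some real $\mu$, of

$$-\nabla^2\psi+U\psi=-\mu\psi,\qquad U=-2g\,V*\rho .\tag{10}$$

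By Hardy's inequality $U$ and $\nabla U$ are bounded. Hence $\psi\in H^2$ and $U\in C^1$, and both vanish at infinity. We denote dilations by $\psi^{(\lambda)}=\lambda^{-3/2}\psi(x/\lambda)$ and $\rho^{(\lambda)}=\lambda^{-3}\rho(x/\lambda)$.

*Existence.* We follow Lions [11]. Since $I\le CK^{1/2}$, the infimum $e$ of $\mathcal E$ is finite and minimising sequences $\phi_n$ are bounded in $H^1$. A large dilation shows that $e<0$. From $I\le\|V\|_{L^1(B_R)}\|\phi_n\|_4^4+V(R)$ we see that $\|\phi_n\|_4$ stays away from zero. After translations, a subsequence therefore has a weak limit $\phi\ne0$, and the Brezis–Lieb splitting gives $\mathcal E[\phi_n]=\mathcal E[\phi]+\mathcal E[\phi_n-\phi]+o(1)$.

Because $K$ is quadratic and $I>0$ is quartic, $\mathcal E[f]>\|f\|_2^2\,e$ whenever $0<\|f\|_2<1$. This forces $\|\phi\|_2=1$. Thus minimising sequences are precompact in $H^1$ up to translations, and ground states exist. A ground state is the lowest eigenfunction of its own operator $-\nabla^2+U$, so it is a soliton up to a constant phase.

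*Symmetry.* We move planes, as in [8]. For any soliton $\mu>0$, because $\psi$ is the lowest eigenfunction in a potential $U\le-C^{-1}(1+|x|)^{-1}$. Let $\Sigma_a=\{x_1>a\}$, let a bar denote reflection in its boundary, and let $f_a=(\psi-\bar\psi)_+$ on $\Sigma_a$. There we have

$$\bar U-U=2g\int_{\Sigma_a}\big[V(|x-y|)-V(|x-\bar y|)\big](\psi^2-\bar\psi^2)\,d^3y\le4g\,V*(\psi f_a),$$

the bracket being positive. We test the difference of the equations for $\psi$ and $\bar\psi$ with $f_a$. The HLS and Sobolev inequalities give, with $\Omega_a=\{f_a>0\}$,

$$\|f_a\|_{H^1}^2\le C\left(\|U\|_{L^4(\Omega_a)}+\|\psi\|^2_{L^2(\Omega_a)}\right)\|f_a\|_{H^1}^2 .$$

Since $U\in L^4$, we get $f_a=0$ for large $a$. Let $a_*$ be the least value such that $f_a=0$ for all $a\ge a_*$. It is finite because $\psi$ vanishes at infinity.

By the strong maximum principle, either $\psi=\bar\psi$ or $\psi<\bar\psi$ throughout $\Sigma_{a_*}$. In the second case $1_{\Omega_a}\to0$ almost everywhere as $a\to a_*$, and the plane could be moved further. Hence in every direction $\psi$ has a plane of symmetry, away from which it decreases strictly. All these planes contain the maximum of $\psi$.

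Every soliton is therefore radial and decreasing about a point, which we take as the origin. Comparison with the functions $e^{-kr}/r$ gives

$$C^{-1}e^{-k_1r}\le\psi\le Ce^{-k_2r}\tag{11}$$

for some $k_1,k_2>0$. By Eq. (10), $\psi'$ and $\psi''$ also decay exponentially.

## 3. Quantum solitonic solutions

### 3.1 Uniqueness

Let us assume (7) and fix any soliton $\psi$. We will compare its energy with that of an arbitrary normalised radial $\phi\in H^1$ which is positive for $r>0$.

Put $u=\sqrt{4\pi}\,r\psi$ and $v=\sqrt{4\pi}\,r\phi$. Define the increasing map $T$ of $(0,\infty)$ onto itself, and the function $w$, by

$$\int_0^{T(r)}v^2=\int_0^ru^2,\qquad w=\frac1{T'}=\frac{v(T)^2}{u^2}.$$

The map $x\mapsto T(|x|)\hat x$, where $\hat x=x/|x|$, carries $\psi^2$ to $\phi^2$. We write $D=|x-y|$ and $D_T=|T(|x|)\hat x-T(|y|)\hat y|$, and $\langle\cdot\rangle$ for the average with weight $\rho(x)\rho(y)$. Then $I[\phi]=\langle V(D_T)\rangle$.

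To each pair $x\neq y$ we attach the function

$$\nu_{xy}(r)=\frac{(x-y)\cdot\left(\hat x\,1_{r<|x|}-\hat y\,1_{r<|y|}\right)}{D^2}.\tag{12}$$

If $|y|\le|x|$, the numerator equals $(|x|+|y|)(1-\hat x\cdot\hat y)$ for $r<|y|$, and $|x|-|y|\,\hat x\cdot\hat y$ for $|y|<r<|x|$. Both are non-negative, and $\int_0^\infty\nu_{xy}\,dr=1$. Thus $\nu_{xy}$ is a probability density.

*Force balance.* Eq. (10) reads $u''=(U+\mu)u$. The function $P=u'^2-uu''$ is integrable and satisfies $P'=-U'u^2$. Inserting $U'(|x|)=2g\int F(D)D^{-1}(x-y)\cdot\hat x\,\rho(y)\,d^3y$ and symmetrising in $x$ and $y$, we obtain

$$P(r)=\int_r^\infty U'u^2=g\,\big\langle DF(D)\,\nu_{xy}(r)\big\rangle>0 .\tag{13}$$

*Kinetic energy.* We take $s=\int_0^ru^2\in(0,1)$ as the variable, and set $p=u^2$ and $\tilde p=v(T)^2=wp$. Then

$$K[\phi]=\int_0^\infty v'^2\,dr=\frac14\int_0^1\tilde p_s^2\,ds,\qquad p_{ss}=-\frac{2P}{p^2},$$

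and differentiation shows that

$$\tilde p_s^2=\left(\frac{\tilde p^2p_s}{p}\right)_s-w^2p\,p_{ss}+p^2w_s^2 .$$

The total derivative gives no boundary term. Indeed, $p$ is positive and concave, so $|p_s|/p\le1/\min(s,1-s)$. On the other hand $\tilde p$ vanishes at both ends, so $\tilde p^2\le s\int_0^s\tilde p_s^2=o(s)$ as $s\to0$, and likewise at $s=1$. Returning to the variable $r$, we find

$$K[\phi]=\frac12\int_0^\infty Pw^2\,dr+\frac14\int_0^\infty u^2w'^2\,dr .\tag{14}$$

For $w=1$ this is the virial identity $2K[\psi]=\int P\,dr=g\langle DF(D)\rangle$.

*Gravitational energy.* Let $\Lambda=\int T'\nu_{xy}\,dr$. The Cauchy–Schwarz and Jensen inequalities give, respectively,

$$D_T\ge\frac{x-y}{D}\cdot\big(T(|x|)\hat x-T(|y|)\hat y\big)=\Lambda D,\qquad \Lambda^{-2}\le\int w^2\nu_{xy}\,dr .$$

Condition (7) implies $\int_D^{\Lambda D}F\,dr\ge D^3F(D)\int_D^{\Lambda D}r^{-3}dr$, whether $\Lambda\ge1$ or $\Lambda<1$. Since $V$ is decreasing,

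$$V(D_T)-V(D)\le\frac12DF(D)\left(\Lambda^{-2}-1\right)\le\frac12DF(D)\int(w^2-1)\,\nu_{xy}\,dr .\tag{15}$$

Averaging and using Eq. (13), we get $g(I[\phi]-I[\psi])\le\frac12\int P(w^2-1)\,dr$. This is precisely the change in the first term of Eq. (14). We arrive at

$$\boxed{\ \mathcal E[\phi]-\mathcal E[\psi]\ \ge\ \frac14\int_0^\infty u^2w'^2\,dr\ }\tag{16}$$

Now let $\phi$ be any centred positive ground state. The left side of (16) cannot be positive, so $w$ is constant and $\phi=\psi^{(\lambda)}$ for some $\lambda$. By the virial identity,

$$\mathcal E[\psi^{(\lambda)}]-\mathcal E[\psi]=g\left\langle\int_D^{\lambda D}\frac{r^3F(r)-D^3F(D)}{r^3}\,dr\right\rangle .\tag{17}$$

This is strictly positive for $\lambda\neq1$, because $r^3F$ is non-decreasing and, by (6), not constant. Hence $\phi=\psi$. We conclude that **under (6) and (7) there is, for every mass, exactly one soliton up to translations, and it is the ground state.**

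### 3.2 Zero modes and stability

We still assume (7). Imaginary perturbations of the soliton are governed by $-\nabla^2+U+\mu\ge0$, whose only zero mode is $\psi$. For real $h\perp\psi$, the second variation of the energy is

$$Q(h)=\int\left(|\nabla h|^2+(U+\mu)h^2\right)-4g\iint V(|x-y|)\,(\psi h)(x)\,(\psi h)(y)\ \ge0 .\tag{18}$$

Its zeros form a linear space, invariant under rotations and reflections, which contains the translation modes $\partial_i\psi$. We show that these span it.

Suppose first that a zero mode $h$ is odd in $x_1$. Written on the half-space $x_1>0$, the double integral has the positive kernel $V(|x-y|)-V(|x-\bar y|)$. If $h$ changed sign there, the odd extension of $|h|$ would have $Q<0$. So every odd zero mode has one sign on the half-space. A two-dimensional space always contains a function that changes sign, and therefore $h\propto\partial_1\psi$. The same holds in every direction, so a zero mode orthogonal to all $\partial_i\psi$ is radial.

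Let $h$ be a radial zero mode. We apply (16) to the normalised function $\phi_\varepsilon\propto[(\psi+\varepsilon h)^2+\varepsilon^4\psi^2]^{1/2}$, with $\varepsilon\downarrow0$. By the convexity inequality for gradients [19], $\mathcal E[\phi_\varepsilon]\le\mathcal E[\psi]+O(\varepsilon^3)$. Hence $\int u^2w_\varepsilon'^2=O(\varepsilon^3)$. As $w_\varepsilon\to1$, the oscillation of $T_\varepsilon'$ on any compact subinterval of $(0,\infty)$ is $o(\varepsilon)$. The definition of $T_\varepsilon$ also gives

$$T_\varepsilon(r)=r+\varepsilon\,\xi(r)+o(\varepsilon),\qquad \xi=-\frac{2N[\psi h]}{u^2},$$

so $\xi$ is affine. Since $|N[\psi h]|\le C\|h\|_6\,r^{5/2}$, we have $\xi(0)=0$. Thus $\xi\propto r$, which means that $h$ is a multiple of $h_0=\partial_\lambda\psi^{(\lambda)}|_{\lambda=1}$. Dividing Eq. (17) by $(\lambda-1)^2$ and using Fatou's lemma, we find

$$Q(h_0)\ge\frac g2\left\langle D^{-1}(r^3F)'(D)\right\rangle>0 .$$

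Hence $h=0$, and **the only zero modes are translations and the phase.**

Since $V\in L^2+L^\infty$, Eq. (2) is globally well posed in $H^1$ and conserves norm and energy. By the argument of Cazenave and Lions [21], the compactness of minimising sequences then implies that the set of ground states is stable. This set is a single orbit. Therefore **a wave-packet which starts close to $\psi$ in $H^1$ stays close to it for all times, up to a translation and a phase.**

### 3.3 Optimality of the exponent

Fix $0<\beta<1$ and consider

$$F_\delta(r)=r^{-2}\left[1+(r+\delta)^{-1-\beta}\right],\qquad\delta>0 .$$

This force satisfies (6), and $r^{3+\beta}F_\delta$ is increasing. Since $V_\delta\le r^{-1}+r^{-2-\beta}$, the HLS and Sobolev inequalities give $I\le C_0(K^{1/2}+K^{1+\beta/2})$, with $C_0$ independent of $\delta$. A ground state has $K<gI$. For $g\le g_0=1/(2C_0)$ it therefore cannot have $K=1$.

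As $\delta\downarrow0$, $V_\delta$ increases to $r^{-1}+r^{-2-\beta}/(2+\beta)$, for which the energy is unbounded below under contraction. We can thus fix $\delta$ so that $e<-1$ at $g=g_0$. States with $K\le1$ have $\mathcal E\ge-1$, so the ground states at $g_0$ have $K>1$. For small $g$, the bound $I\le C_\delta K^{1/2}$ gives $K<1$ instead.

Consider the set of $g\in(0,g_0]$ which admit a ground state with $K<1$, and the set which admit one with $K>1$. Both are non-empty, and together they cover the interval. Both are relatively closed, because ground states at $g_n\to g$ form a minimising sequence at $g$. Hence they intersect, and at some mass there are two ground states with different kinetic energies. **The exponent 3 in (7) cannot be increased.**

### 3.4 Comparison between theories of gravity

For radial probability densities we write $f_1\preceq f_2$ if $N[f_1]\le N[f_2]$ everywhere, that is, if $f_2$ is the more concentrated. If $h\ge0$ is radial and non-increasing, then

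$$f_1\preceq f_2\quad\Longrightarrow\quad N[h*f_1]\le N[h*f_2].\tag{19}$$

Indeed $N[h*f](r)=\int f\,(h*1_{B_r})$, and $h*1_{B_r}$ is radial and non-increasing, hence a positive superposition of indicators of centred balls.

We also need a classical Sturm comparison. Let $\psi_1,\psi_2\in H^1$ be positive, radial, normalised eigenfunctions for potentials $U_1,U_2$, with $U_2-U_1$ non-decreasing. The Wronskian $Z=u_1u_2'-u_2u_1'$ is integrable, vanishes at $r=0$, and obeys $Z'=(U_2-U_1-{\rm const})u_1u_2$. Either $Z\equiv0$, or the bracket changes sign from negative to positive and $Z<0$ for all $r>0$. Thus $\psi_2/\psi_1$ is non-increasing, and strictly decreasing unless $U_2-U_1$ is constant. In particular $\rho_1\preceq\rho_2$.

Now fix a smeared Newtonian kernel with source $\eta$, and a coupling $g$. Let $\psi_1,\psi_2$ be positive, radial, non-increasing, normalised eigenfunctions whose potentials satisfy

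$$r^2U_1'\le2g\,N[\eta*\rho_1],\qquad r^2U_2'\ge2g\,N[\eta*\rho_2].\tag{20}$$

The soliton of this kernel satisfies both relations with equality. We assume that $\psi_1$ is bounded and obeys the lower bound in (11), and that $\psi_2$ obeys the upper one.

We first note that $\rho_1^{(\lambda)}\preceq\rho_2$ for large $\lambda$. By the exponential bounds, there is an $R$ such that, for all large $\lambda$ and all $r\ge R$, the density $\rho_2$ has less mass outside $B_r$ than $\rho_1^{(\lambda)}$. Inside $B_R$, we have $\rho_1^{(\lambda)}\le\rho_2$ pointwise once $\lambda$ is large.

The next step lowers $\lambda$, in the manner of Krasnosel'skii's theory of concave operators [22]. Suppose that $\rho_1^{(\lambda)}\preceq\rho_2$ for some $\lambda\ge1$, and set $\kappa=\lambda^{3/4}$. Since $\rho_1$ is non-increasing, $\rho_1^{(\lambda)}\ge(\kappa/\lambda)^3\rho_1^{(\kappa)}=\rho_1^{(\kappa)}/\kappa$. Also $\eta^{(\kappa)}\preceq\eta$. Using (19) twice, we obtain

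$$r^2U_2'\ge2g\,N[\eta*\rho_1^{(\lambda)}]\ge\frac{2g}{\kappa}N[\eta^{(\kappa)}*\rho_1^{(\kappa)}]=\frac{2g}\kappa N[\eta*\rho_1](r/\kappa)\ge r^2\frac{d}{dr}\frac{U_1(r/\kappa)}{\kappa^2}.$$

Here $\kappa^{-2}U_1(r/\kappa)$ is the potential of $\psi_1^{(\kappa)}$, so the Sturm comparison gives $\rho_1^{(\kappa)}\preceq\rho_2$. Iterating $\lambda\mapsto\lambda^{3/4}$ and passing to the limit, we find $\rho_1\preceq\rho_2$. Then (19) and (20) yield

$$U_2'\ge U_1',\qquad\text{and}\qquad \left(\frac{\psi_2}{\psi_1}\right)'<0\ \text{ for } r>0\ \text{ unless }U_2-U_1\text{ is constant}.\tag{21}$$

To compare two theories, we write $V=\int_0^\infty F(a)1_{B_a}\,da$. For non-increasing $\rho$, each $1_{B_a}*\rho$ is non-increasing, so $U'$ grows when $gF$ grows. Suppose then that $g_1F_1\le gF\le g_2F_2$, where $F$ is smeared Newtonian and $F_1,F_2$ need only satisfy (6). Any solitons $\psi_1,\psi_2$ of the two outer theories obey (20).

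If $U_2-U_1$ were constant, it would vanish and we would have $\psi_1=\psi_2$. Then $(g_2V_2-g_1V_1)*\rho_1=0$, and the two theories would coincide. We have thus shown that

$$\boxed{\ g_1F_1\le gF\le g_2F_2,\quad g_1F_1\not\equiv g_2F_2\quad\Longrightarrow\quad\frac{\psi_1}{\psi_2}\ \text{ is strictly increasing}\ }\tag{22}$$

Every increasing function of $r$ with finite means then has a larger mean in $\psi_1$, and every radius enclosing a given probability is larger.

We have $F_{IDG}<r^{-2}<F_{f(R)}<\frac43r^{-2}$, and $\sigma_N\propto1/g$ by scaling. This proves Eq. (4).

### 3.5 Spread of the IDG soliton

By uniqueness and scaling, the IDG spread obeys $\sigma(g/\lambda,\lambda\ell)=\lambda\,\sigma(g,\ell)$. Furthermore $r^2F=n(r/\ell)$, where $n=N[\gamma_1]$ satisfies $n(x)<n(kx)<k^3n(x)$ for all $k>1$. The forces belonging to $(g,\ell)$, $(g,\ell/k)$ and $(k^{3/4}g,k^{-3/4}\ell)$ are therefore in increasing order. Applying (22), and then $\sigma(k^3g,\ell)=k^{-3}\sigma(g,k^3\ell)$, we obtain in terms of the physical parameters

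$$k^{-3/4}<\frac{\sigma_{IDG}(m,kM_s)}{\sigma_{IDG}(m,M_s)}<1,\qquad k^{-3}<\frac{\sigma_{IDG}(km,M_s)}{\sigma_{IDG}(m,M_s)}<k^{-3/4}.\tag{23}$$

We now derive Eq. (5) by constructing explicit functions that satisfy (20). With $c=(3\sqrt\pi/4)^{2/3}\approx1.21$, we have

$$\frac{r^3}{(r^2+c\tau)^{3/2}}\le N[\gamma_\tau](r)\le\frac{r^3}{(c\tau)^{3/2}} .\tag{24}$$

The upper bound follows from $\gamma_\tau\le\gamma_\tau(0)$. The left side is the mass enclosed by the normalised Plummer density $\gamma_\tau(0)(1+r^2/c\tau)^{-5/2}$. The logarithm of the ratio of $\gamma_\tau$ to this density is concave in $r^2$, vanishes at the origin, and initially increases because $c<5/2$. The two densities therefore cross once, with $\gamma_\tau$ the larger inside, which gives the lower bound.

*Lower bound on the spread.* Take $\psi_2^2=\gamma_\tau$, whose potential is $U_2=r^2/\tau^2$, and fix $\tau$ by $g\tau^2=c^{3/2}(\ell^2+\tau)^{3/2}$. Since $\eta*\gamma_\tau=\gamma_{\ell^2+\tau}$, Eq. (24) gives the second relation in (20). With the soliton as $\psi_1$, Eq. (21) yields $\sigma_{IDG}^2>\tau$. The function $y^2/(\ell^2+\theta y)^{3/2}$ increases with $y$ for every $\theta>0$, so this is the first inequality in (5).

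*Upper bound on the spread.* Take $\psi_1\propto e^{-\sqrt z/q}$, with $z=1+r^2/b^2$. We set $S=b^2(q+2q^2)$ and choose $b,q>0$ so that

$$b^2=c\,(\ell^2+S),\qquad g=\frac{1+\frac52q}{q^2b}.\tag{25}$$

This is always possible. The first equation gives $b^2=c\ell^2/[1-c(q+2q^2)]$, and the right side of the second then runs from $\infty$ to 0 over the allowed range of $q$. The potential of $\psi_1$ is

$$U_1=-\frac1{b^2}\left(\frac{1}{q^2z}+\frac{1}{qz^{3/2}}+\frac{2}{qz^{1/2}}\right).$$

Differentiating and using $z\ge1$, we find $r^2U_1'\le2g\,r^3/(r^2+b^2)^{3/2}$.

Integrating the divergences of $x\rho_1$ and $x\sqrt z\,\rho_1$ gives

$$\int\frac{r^2\rho_1}{b^2\sqrt z}=\frac{3q}2,\qquad \frac{2}{qb^2}\int r^2\rho_1=3\int\frac{\rho_1}{\sqrt z}+6q<3+6q .$$

The spread $\sigma_1$ of $\psi_1$ therefore satisfies $\sigma_1^2<S$.

The function $e^{-2\sqrt z/q}$ is completely monotone in $z$. By Bernstein's theorem $\rho_1=\int\gamma_\tau\,d\omega(\tau)$ for a probability measure $\omega$, whose mean is $\sigma_1^2$. Eq. (24) and Jensen's inequality then give

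$$N[\eta*\rho_1]\ge\int\frac{r^3\,d\omega(\tau)}{[r^2+c(\ell^2+\tau)]^{3/2}}\ge\frac{r^3}{(r^2+b^2)^{3/2}} .$$

Hence the first relation in (20) holds. With the soliton as $\psi_2$, Eq. (21) yields $\sigma_{IDG}^2\le\sigma_1^2<S$. Finally, by the arithmetic-geometric mean inequality,

$$gS^2=b^3(1+2q)^2\left(1+\tfrac52q\right)\le b^3\left(1+\tfrac{13}6q\right)^3\le\left(b^2+\tfrac{13}3S\right)^{3/2}<c^{3/2}(\ell^2+5S)^{3/2},$$

where the last step uses (25) and $13/3<4c$. Since $\sigma_{IDG}^2<S$, the second inequality in (5) follows.

In the non-local regime $Gm^3\gg M_s$ the two bounds merge, and we obtain

$$\sigma_{IDG}=\left(\frac{6\sqrt\pi}{Gm^3M_s^3}\right)^{1/4}\left[1+O\!\left(\sqrt{\frac{M_s}{Gm^3}}\right)\right].\tag{26}$$

This confirms the powers found in [4]. The coefficient is larger by $2^{1/4}$, owing to the double counting noted below Eq. (9).

In the opposite limit $M_s\to\infty$, we have

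$$\mathcal E_N[\psi_{IDG}]\le\mathcal E_{IDG}[\psi_{IDG}]\le\mathcal E_{IDG}[\psi_N]\to\mathcal E_N[\psi_N].$$

The IDG solitons thus form a Newtonian minimising sequence, and converge to $\psi_N$. Their tails are bounded uniformly by (11) and (22), so $\sigma_{IDG}\to\sigma_N$. Eq. (23) gives continuity and strict monotonicity in $M_s$, and Eq. (5) gives $\sigma_{IDG}\to\infty$ as $M_s\to0$. Therefore, **at fixed mass, each value of the spread above $\sigma_N$ corresponds to exactly one value of $M_s$.**

## 4. Discussion and conclusions

We have shown that the soliton of Eq. (2) is unique and stable in IDG, and we have bounded its spread without assuming any shape for it. Table 1 evaluates the two sides of Eq. (5) for parameters considered in [4].

| mass (kg) | $\sigma_{IDG}$ (m), $M_s=0.004$ eV | Ref. [4] | $\sigma_{IDG}$ (m), $M_s=1$ eV | Ref. [4] |
|---|---|---|---|---|
| $10^{-10}$ | $1.21\times10^{-10}$ | $1.00\times10^{-10}$ | $1.92\times10^{-12}$ | $1.60\times10^{-12}$ |
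| $10^{-12}$ | $3.82\times10^{-9}$ | $3.18\times10^{-9}$ | $6.07\times10^{-11}$ | $5.06\times10^{-11}$ |
| $10^{-14}$ | $1.21\times10^{-7}$ | $1.01\times10^{-7}$ | $1.92\times10^{-9}$ | $1.60\times10^{-9}$ |
| $10^{-16}$ | $(3.82\text{–}3.83)\times10^{-6}$ | $3.18\times10^{-6}$ | $(6.12\text{–}6.36)\times10^{-8}$ | $5.12\times10^{-8}$ |

*Table 1. Spread of the exact soliton, next to the earlier Gaussian estimate. A single number is shown when the two bounds agree to three digits.*

For the table-top tests proposed in [4], Eq. (22) makes the sign of the effect independent of which radial moment or enclosing radius is measured. IDG widens the soliton, while $f(R)$ gravity narrows it by less than a quarter. Uniqueness ensures that the spread cannot jump between competing ground states as the mass varies, which by Section 3.3 does happen for some slightly steeper forces.

The ordering also survives for an extended body. If a rigid sphere has a bounded, non-increasing, normalised mass profile $\varrho$, its centre of mass is described by Eq. (2) with the kernel $\varrho*\varrho*V$ [3, 23]. For Newtonian gravity and for IDG this kernel is again smeared Newtonian, and by (19) the IDG force is the weaker one. Uniqueness, stability and $\sigma_N<\sigma_{IDG}$ therefore hold for a body of any size.

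Our results have some limits. Eq. (5) and Table 1 refer to the point-like kernel (1), and the two bounds differ by a factor $5^{3/2}$ in the Newtonian limit, where $\sigma_N$ itself is the better guide. Form factors other than $e^{-\Box/M_s^2}$ can produce oscillating sources $\eta$, for which conditions (6) and (7) must be checked case by case. We have not considered excited states or environmental decoherence, which any experiment would have to control.
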